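\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Od}{{\cal O}}

\begin{document}

\title{Persistence and aging in the critical random Ising model at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, to order $\epsilon$ in the $\sqrt\epsilon$ expansion, the two-time response and correlation of the magnetization of a disordered Ising ferromagnet quenched to its critical point in dimension $d=4-\epsilon$. From them we obtain the global persistence exponent, $\theta_c=1/2-0.01443\sqrt\epsilon-0.03413\,\epsilon$, and the limiting fluctuation dissipation ratio, $1/X^\infty=2+0.33646\sqrt\epsilon-0.0077\,\epsilon$. Both were known to order $\sqrt\epsilon$ only. The first requires the expansion around a Markov process to second order, which we derive.
\end{abstract}

After a quench to its critical point, the magnetization $M(t)$ of a ferromagnet defines two universal numbers that are not fixed by the usual exponents. One is the limit $X^\infty$ of the Fluctuation Dissipation Ratio (FDR) at widely separated times \cite{GL,CGrev}. The other is the exponent $\theta_c$ of the probability $P_c(t)\sim t^{-\theta_c}$ that $M$ keeps its sign up to time $t$ \cite{MBCS}. In an infinite system $M$ is a Gaussian process, so that $\theta_c$ is a functional of its correlation function. For a Markov process it would equal $\mu=(1-\eta/2)/z-\theta'$, with $\theta'$ the initial slip exponent \cite{JSS}. The difference $\Delta=\theta_c-\mu$ thus measures the memory of the magnetization. For pure systems, $\Delta$ \cite{OCB} and $X^\infty$ \cite{CGpure} have long been known at two loops.

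The situation is different for the Random Ising Model (RIM), whose relaxation is governed by
\begin{equation}\label{model}
\partial_t\varphi=\nabla^2\varphi-[r_0+\psi(\mathbf x)]\varphi-\frac{g_0}{6}\varphi^3+\zeta .
\end{equation}
Here $\zeta$ is a white noise of variance $2$, and $\psi$ is a static Gaussian field with $\overline{\psi(\mathbf x)\psi(\mathbf x')}=\Delta_0\delta^d(\mathbf x-\mathbf x')$. The exponents $z$ \cite{JOS} and $\theta'$ \cite{OJ} are known to order $\epsilon$, but the two-time functions only to order $\sqrt\epsilon$. At that order Calabrese and Gambassi obtained $1/X^\infty=2+\sqrt{6\epsilon/53}$ and called for a two-loop computation \cite{CGrim}. Schehr and Paul extended this result to finite wave vectors and to local observables, and found $\Delta=\frac12(\sqrt2-1)\sqrt{6\epsilon/53}$ \cite{SP,SPpre,PSepl}. We know of no published improvement of either value.

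There are two obstacles to the next order of $\theta_c$. One needs the whole two-loop correlation function, and not just its poles. Moreover, memory is already present at one loop in the RIM. The first order expansion around a Markov process \cite{MS,OCB} is therefore insufficient, and so are its partial resummations \cite{SMR}. In this paper we deal with both points and obtain
\begin{align}
\theta_c&=\tfrac12-0.01443\sqrt\epsilon-0.03413\,\epsilon+\Od(\epsilon^{3/2}),\label{res1}\\
\Delta&=0.06968\sqrt\epsilon-0.04221\,\epsilon+\Od(\epsilon^{3/2}),\label{res2}\\
1/X^\infty&=2+0.33646\sqrt\epsilon-0.0077\,\epsilon+\Od(\epsilon^{3/2}).\label{res3}
\end{align}
The exact coefficients are given in (\ref{Xexact}) and (\ref{Dexact}). Like the one-loop results, these are results of formal perturbation theory, and no convergence is claimed. The decimal values come from the closed forms, series and one short quadrature displayed below.

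\section{Relaxation at two loops: dynamical and initial slip exponents.}

Let ${\cal R}_{tt_w}$ and ${\cal C}_{tt_w}$ be the disorder averaged response and correlation at wave vector $q=0$, with $x=t_w/t<1$. The initial variance is irrelevant \cite{JSS}, so we take $\varphi=0$ at $t=0$. We use dimensional regularization, in which the critical point is $r_0=0$, and set
\[
\sigma=\frac\epsilon2,\qquad v_0=\frac{\Delta_0}{(4\pi)^{d/2}},\qquad w_0=\frac{g_0}{2(4\pi)^{d/2}} .
\]
The diagrams will be split into three kinds of terms: a stationary kernel $\rho(t)$, a time dependent mass $-\vartheta(t)/t$, and finite remainders. All poles are in the first two.

\subsection{Terms without $g_0$.}

Let $G(b)=\exp[b(\nabla^2-\psi)]$. At fixed disorder and $g_0=0$, the response is $G(t-t_w)$ and the correlation is $\int_{t-t_w}^{t+t_w}G(b)\,db$. With $Z_{\mathbf x}(b)=\int_{\mathbf x'}G_{\mathbf{xx}'}(b)$ and $\rho=\overline{Z_{\mathbf x}}$,
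\begin{equation}\label{image}
{\cal R}_{tt_w}=\rho(t-t_w),\qquad {\cal C}_{tt_w}=\int_{t-t_w}^{t+t_w}\rho(b)\,db .
\end{equation}
By the Feynman--Kac formula, $\rho$ is the partition function of a Brownian path with a contact attraction $\Delta_0$. A contact between two points at time distance $b$ has weight $v_0b^{\sigma-2}$, so one contact gives $-v_0t^\sigma/[\sigma(1-\sigma)]$. Two contacts are consecutive, nested or crossed. By Laplace transform they give $v_0^2t^{2\sigma}/\Gamma(1+2\sigma)$ times, respectively,
\begin{equation}\label{vv}
\Gamma(\sigma-1)^2,\qquad \Gamma(\sigma-1)\Gamma(\sigma),\qquad
\Gamma(1+\sigma)^2\Big[-\frac{3}{2\sigma^2}-\frac{9}{2\sigma}+\Od(1)\Big].
\end{equation}
The last one is the standard two-loop vacuum integral with three equal masses \cite{KSF}.

\subsection{Terms of first order in $g_0$.}

At fixed disorder, the tadpole is a mass $\frac{g_0}2\int_0^{2\tau}G_{\mathbf{xx}}(\ell)\,d\ell$ acting at time $\tau$. It contributes
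\begin{align}
\delta{\cal R}&=-\int_{t_w}^t d\tau\,\Phi(t-\tau,\tau-t_w;\tau),\nonumber\\
\delta{\cal C}&=-\int_0^td\tau\int_{|t_w-\tau|}^{t_w+\tau}db\,\Phi(t-\tau,b;\tau)+(t\leftrightarrow t_w),\label{tad}
\end{align}
where $\Phi(b_1,b_2;\tau)=\frac{g_0}2\int_0^{2\tau}d\ell\;\overline{Z_{\mathbf x}(b_1)G_{\mathbf{xx}}(\ell)Z_{\mathbf x}(b_2)}$. This is the weight of a Brownian loop of length $\ell$ with two legs attached at the same point.

A contact can be placed in three ways. Within the legs, it gives the one-contact term of $\rho(b_1+b_2)$. Within the loop, it gives $v_0\ell^\sigma B(\sigma,\sigma-1)$, with $B$ the Euler function. Between the loop and leg $i$, it gives $v_0\ell\int_0^{b_i}db\int_0^1dy\,[b+\ell y(1-y)]^{\sigma-2}$. The last two kinds add up to
\[
\frac{v_0}{1-\sigma}\Big\{(3-2\sigma)B(\sigma,\sigma)\ell^\sigma-\ell\sum_{i=1,2}\int_0^1dy\,[b_i+\ell y(1-y)]^{\sigma-1}\Big\}.
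\]
We multiply by $w_0\ell^{\sigma-2}$ and integrate over $\ell$, writing $\int_0^{2\tau}=\int_0^\infty-\int_{2\tau}^\infty$ in the last term. Up to $\Od(\sigma w_0v_0)$,
\begin{equation}\label{Phi}
-\Phi=\frac{w_0(2\tau)^{\sigma-1}}{1-\sigma}\rho(b_1+b_2)
+w_0v_0\Big\{\Big(\frac6\sigma+14\Big)(2\tau)^{2\sigma-1}+\sum_i\big[h\,b_i^{2\sigma-1}-\kappa(b_i,\tau)\big]\Big\},
\end{equation}
where $h=\Gamma(\sigma)\Gamma(1-\sigma)/[(1-\sigma)(1-2\sigma)]$, $\kappa(b,\tau)=b^{-1}\chi(b/2\tau)$ and
\begin{equation}\label{chi}
\chi(c)=\int_0^1dy\,\ln\Big[1+\frac{c}{y(1-y)}\Big]=\ln c+\sqrt{1+4c}\,\ln\frac{\sqrt{1+4c}+1}{\sqrt{1+4c}-1}.
\end{equation}

The first two terms of (\ref{Phi}) are insertions of a mass into (\ref{image}). For the terms in $h$, let ${\cal F}(b)=w_0v_0h\,b^{2\sigma+1}/[2\sigma(2\sigma+1)]$. In $\delta{\cal C}$ the first leg gives $2[{\cal F}(t)+{\cal F}(t_w)-{\cal F}(t-t_w)]$ and the second gives $2[{\cal F}(t+t_w)-{\cal F}(t)-{\cal F}(t_w)]$, while $\delta{\cal R}=2{\cal F}'(t-t_w)$. These terms therefore just add $2{\cal F}'$ to $\rho$ in (\ref{image}).

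The terms in $\kappa$ form a finite remainder. We describe such a remainder by two functions $m$ and $n$, defined by
\begin{equation}\label{mn}
\delta{\cal R}=\int_x^1\frac{dy}{y}\,m(y),\qquad \partial_t\partial_{t_w}\delta{\cal C}=\frac{n(x)}t .
\end{equation}
Since $\delta{\cal C}$ vanishes at $t_w=0$ and has continuous first derivatives across $t=t_w$, it is determined by $n$. Differentiating (\ref{tad}) gives $w_0v_0m_2$ and $w_0v_0n_2$, with
\begin{align}
m_2(x)&=-x\,\kappa(1-x,x)-\kappa(1-x,1),\nonumber\\
n_2(x)&=(1-2x)\kappa(1-x,x)-\kappa(1+x,x)-\kappa(1+x,1)-\kappa(1-x,1).\label{mn2}
\end{align}

\subsection{Terms of second order in $g_0$.}

These are the diagrams of the pure model \cite{OCB,CGpure}, which we need in the same form. Two tadpoles in a row iterate the mass. The nested tadpole adds $-\frac12w_0^2(2t)^{2\sigma}[B(\sigma,\sigma)-1/\sigma]/(1-\sigma)^2$ to $\vartheta(t)$.

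For the sunset diagram, let $t_\pm=t\pm t'$ and
\[
I(b_1,b_2,b_3)=\int_{s_i>b_i}d^3s\,(s_1s_2+s_2s_3+s_3s_1)^{\sigma-2},\qquad S=-\partial I/\partial b_3 .
\]
It adds $\int\Sigma_{tt'}\varphi(t')\,dt'$ to the right hand side of (\ref{model}) and $D_{tt'}$ to the noise correlator, with
\begin{align*}
\Sigma_{tt'}&=2w_0^2\,[S(t_-,t_-,t_-)-2S(t_-,t_+,t_-)+S(t_+,t_+,t_-)],\\
D_{tt'}&=\tfrac23w_0^2\,[I(t_-,t_-,t_-)-I(t_+,t_+,t_+)]-2w_0^2\,[I(t_-,t_-,t_+)-I(t_-,t_+,t_+)].
\end{align*}
At $\sigma=0$ one has $S=b_3^{-2}\ln[(b_1+b_3)(b_2+b_3)/(b_1b_2+b_2b_3+b_3b_1)]$, and $I=-\sum_ib_i\partial_iI$ by homogeneity.

The first term of $\Sigma$ and the first bracket of $D$ are equal to $\delta\rho''(t_-)$ and $\delta\rho'(t_+)-\delta\rho'(t_-)$, where $\delta\rho=-w_0^2t^{2\sigma}[\sigma^{-1}\ln\frac43+\Od(1)]$. After integration they add $\delta\rho$ to $\rho$ in (\ref{image}).

In the rest of $\Sigma$, the only non-integrable piece is $-w_0^2(2t)^{2\sigma}t^{-2}(t_-/t)^{\sigma-1}/(1-\sigma)^2$. With $y^{\sigma-1}=\delta(y)/\sigma+(1/y)_++\Od(\sigma)$, it adds $-w_0^2(2t)^{2\sigma}(1/\sigma+2)$ to $\vartheta$. What is then left, at $t'=xt$, is
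\[
\Sigma=-\frac{2w_0^2}{t^2}\frac{j(x)}{(1-x)_+},\quad D=\frac{2w_0^2}{t}[j(-x)-j(x)],\quad j(x)=\frac1{1-x}\ln\frac{4(1+x)(3-x)}{(3+x)^2}.
\]
For this remainder $m(x)=t\int_{xt}^t\Sigma_{tt'}dt'$ and $n=2m+tD$. This gives $w_0^2m_1$ and $w_0^2n_1$, with
\begin{equation}\label{mn1}
m_1=2j(x)+l(x),\qquad n_1=2[j(x)+j(-x)+l(x)],\qquad l(x)=\ln\frac{9-x^2}{4(1-x^2)}-1 .
\end{equation}

\subsection{Renormalization and exponents.}

Collecting the terms above,
\begin{align*}
\frac{d\ln\rho}{d\ln t}&=-\frac{v_0t^\sigma}{1-\sigma}+t^{2\sigma}\Big[w_0v_0\Big(\frac2\sigma+6\Big)-v_0^2\Big(\frac4\sigma+9\Big)-2w_0^2\ln\frac43\Big],\\
\vartheta(t)&=\frac{w_0(2t)^\sigma}{2(1-\sigma)}+(2t)^{2\sigma}\Big[w_0v_0\Big(\frac3\sigma+7\Big)-\frac32w_0^2\Big(\frac1\sigma+2\Big)\Big].
\end{align*}
In minimal subtraction, at unit scale, the static counterterms are $v_0=v[1+(2w-4v)/\sigma]$ and $w_0=w[1+(3w-6v)/\sigma]$. The one-contact term also multiplies the friction by $1+v/\sigma$. Bare times are thus $1+v/\sigma$ times the renormalized ones, and $t^\sigma$ acquires a finite factor $1+v$ which must be kept. All poles then cancel. One is left with $a+v(2w-4v-\sigma)\ln t$ and $\vartheta+\frac w2(\sigma+6v-3w)\ln2t$, where
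\begin{equation}\label{atheta}
a=-v(1+\sigma)-6v^2+4wv-2w^2\ln\tfrac43,\qquad \vartheta=\tfrac w2(1+\sigma)+\tfrac92wv-\tfrac32w^2 .
\end{equation}

The fixed point follows from the known three-loop beta functions \cite{JOS,FHY}. These are the functions of the $N\to0$ cubic model \cite{KSF} with isotropic coupling $-3v$ and cubic coupling $2w$. To order $\epsilon$,
\begin{equation}\label{fp}
w=2v+4v^2,\qquad v=\sqrt{\frac{3\epsilon}{106}}-\frac{3\,[110+63\zeta(3)]}{2809}\,\epsilon .
\end{equation}
There $\sigma=\Od(v^2)$, and the logarithms are $\Od(v^3)$. Hence $\rho\propto t^a$ and $\vartheta$ is constant, with
\begin{equation}\label{afp}
a=-v+(2-8\ln\tfrac43)v^2,\qquad \vartheta=v+5v^2 .
\end{equation}

We write $m=w^2m_1+wv\,m_2$ and $n=w^2n_1+wv\,n_2$. For $x\to0$ the response behaves as $t^ax^{-\theta}$, with $a=(2-\eta-z)/z$ and $\theta=\vartheta+m(0)$. Since $m_1(0)=2\ln2-1$ and $m_2(0)=-\chi(1/2)$, the initial slip exponent is
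\begin{equation}\label{slip}
\theta'=\theta+a=\big[3+10\ln2-8\ln\tfrac43-2\sqrt3\ln(2+\sqrt3)\big]v^2=0.0868\,\epsilon .
\end{equation}
With $\eta=-\epsilon/106$ one also finds $z=2+0.336\sqrt\epsilon\,(1-0.932\sqrt\epsilon)$. Both values agree with Refs.~\cite{OJ,JOS}, which tests all three classes of diagrams.

\section{Two time quantities: scaling functions and limiting FDR.}

\subsection{Scaling functions.}

It remains to insert the mass $-\vartheta/\tau$ into (\ref{image}). With $P'=\rho$, Eq.~(\ref{tad}) gives
\[
\delta{\cal C}=2\vartheta\int_0^{t_w}\frac{d\tau}\tau\,[P(t+t_w)-P(t+t_w-2\tau)]-\vartheta\ln x\,[P(t+t_w)-P(t-t_w)].
\]
It is enough to use $\rho\propto1+a\ln t$ here. The term in $\vartheta^2$ is that of the Markov correlator $2t_wx^{-\vartheta}/(1-2\vartheta)$. Adding the remainders (\ref{mn}), we obtain, up to $\Od(\epsilon^{3/2})$ and with a common non-universal amplitude $A$,
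\begin{align}
{\cal R}_{tt_w}&=A\,(t-t_w)^ax^{-\vartheta}\Big[1+\int_x^1\frac{dy}ym(y)\Big],\label{R}\\
{\cal C}_{tt_w}&=A\,x^{-\vartheta}\Big[\frac{(t+t_w)^{1+a}-(t-t_w)^{1+a}}{(1+a)(1-2\vartheta)}+2t_wt^a\big(f_1(x)+f_2(x)\big)\Big],\label{C}\\
f_1(x)&=a\vartheta\Big[\frac{1+x}x\,\Li\Big(\frac{2x}{1+x}\Big)-2\Big],\nonumber\\
f_2(x)&=\frac12\Big[\int_0^1n(y)\,dy+\frac1x\int_0^xn(y)\,dy+\int_x^1n(y)\frac{dy}y\Big].\nonumber
\end{align}
Equations (\ref{mn2}) and (\ref{mn1}) give $n(0)=2m(0)$. The logarithms at small $x$ therefore build the same power $x^{-\theta}$ in ${\cal R}$ and in ${\cal C}$, as scaling requires. Since $m$ is not constant, the one-loop form ${\cal R}\propto(t-t_w)^a(t/t_w)^\theta$ does not survive at order $\epsilon$.

\subsection{Fluctuation dissipation ratio.}

Taking $x\to0$ in $1/X=\partial_{t_w}{\cal C}/{\cal R}$, where $f_1$ drops out, gives
\begin{equation}\label{Xgen}
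\frac1{2X^\infty}=\frac{1-\vartheta}{1-2\vartheta}+w^2I_1+wv\,I_2,\qquad I_i=\int_0^1\frac{dx}x\Big[\frac{1+x}2n_i(x)-m_i(x)\Big].
\end{equation}
The integrand of $I_1$ is $l(x)+x^{-1}[\ln\frac{1-x}{1+x}+3\ln\frac{3+x}{3-x}]$, so that
\[
I_1=2\ln2-1-\frac{\pi^2}4+3\,[\Li(\tfrac13)-\Li(-\tfrac13)]=-0.055368 .
\]
At the pure fixed point, (\ref{Xgen}) reproduces the result of Ref.~\cite{CGpure}, whose constant $c=-0.0415$ is $\frac34I_1$. The new integral is
\[
I_2=\int_0^1\frac{dx}{2x}\Big[(1+2x)\chi\Big(\frac{1-x}{2x}\Big)-\chi\Big(\frac{1+x}{2x}\Big)+\chi\Big(\frac{1-x}2\Big)-\chi\Big(\frac{1+x}2\Big)\Big].
\]
We insert (\ref{chi}) and integrate over $x$ at fixed $\xi=2y(1-y)$. The result is
\[
\tfrac12\big[\Li(-1-\xi)+\Li(\tfrac{-1}{1+\xi})-\Li(1-\xi)-\Li(\tfrac1{1+\xi})\big]-\frac{\ln\xi}{1-\xi}
=-\frac{\pi^2}4-\int_0^\xi\frac{\ln\xi'\,d\xi'}{1-\xi'^2}-\frac{\ln\xi}{1-\xi}.
\]
Setting $\xi=(1-u^2)/2$ and integrating by parts,
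\[
I_2=-\frac{\pi^2}4-\int_0^1du\Big(\frac1{1+u^2}+\frac3{3-u^2}\Big)\ln\frac{1-u^2}2
={\cal G}-\frac{\pi^2}4+\sum_{k\ge0}\frac{O_{k+1}-\ln2}{(2k+1)3^k}=0.047097,
\]
where ${\cal G}$ is Catalan's constant and $O_k=\sum_{i=1}^k2/(2i-1)$. With (\ref{afp}) we arrive at
\begin{equation}\label{Xexact}
1/X^\infty=2+2v+(14+8I_1+4I_2)\,v^2+\Od(v^3),
\end{equation}
which gives (\ref{res3}) once (\ref{fp}) is inserted.

Schehr and Paul found at one loop that ${\cal C}^q_{tt_w}\simeq A_{C\infty}t_w{\cal R}^q_{tt_w}$ for $t\gg t_w$ at any fixed $q^zt$, and asked whether this persists at two loops \cite{SP}. The form of this relation follows from the short time expansion of Refs.~\cite{JSS,OJ}. That expansion states that, for $t_w\to0$, both $\varphi(t_w)$ and the response field at $t_w$ reduce to the initial response field, with coefficients that depend on $t_w$ alone. The ratio ${\cal C}^q/{\cal R}^q$ is then independent of $q$, and our computation at $q=0$ fixes the amplitude:
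\[
A_{C\infty}=\frac1{(1-\theta)X^\infty}=2+0.6729\sqrt\epsilon-0.1005\,\epsilon+\Od(\epsilon^{3/2}).
\]

\section{Persistence of the magnetization.}

In the time $T=\ln t$, the magnetization divided by its standard deviation is a stationary Gaussian process \cite{MBCS,PSepl}. The first term of (\ref{C}) corresponds to the correlator
\begin{equation}\label{AT}
e^{-\mu T}\Big[1+\sum_kc_k\,(e^{-kT}-1)\Big],
\end{equation}
with $2\mu=1-a-2\vartheta+\Od(v^2)$ and, for $k=2,4,6,\dots$,
\begin{equation}\label{ck}
c_k=2^{-a}\binom{1+a}{k+1}=-\frac{a}{k(k+1)}\big[1+a(1-\ln2-H_{k-1})\big]+\Od(a^3).
\end{equation}
Here $H_k$ is the harmonic number. The $c_k$ are positive and of order $\sqrt\epsilon$, so we need $\theta_c$ to second order in them. The functions $f_1$ and $f_2$ are of order $\epsilon$ and enter linearly.

\subsection{Second order expansion around a Markov process.}

Take first $\mu=1/2$ and finitely many $c_k$. Then (\ref{AT}) is the normalized correlator of $Y-F$, with $F=\sum_k\sqrt{\varepsilon_k}\,Y_k$ and $\varepsilon_k=c_k/(1-\sum_lc_l)$. The processes $Y$ and $Y_k$ are independent Ornstein--Uhlenbeck processes of unit variance, with rates $1/2$ and $k+1/2$. Jointly they are Markovian, and $-\theta_c$ is the leading eigenvalue of their generator with absorption on the plane $Y=F$. We expand it in powers of $F$. Expansions in an auxiliary coloured noise have also been used for the first passage of active particles \cite{WPS,GBB}.

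The generator is $\frac12(\partial_Y^2-Y\partial_Y)-\hat E$. The operator $\hat E$ is diagonal on products of Hermite polynomials of degrees $N_k$ in the $Y_k$, with eigenvalue $E=\sum_kN_k(k+\frac12)$. In the eigenfunction, each such product is multiplied by the polynomially bounded solution of $U''-YU'=2pU$, where $p=E-\theta_c$. This solution is $e^{Y^2/4}D_{-2p}(Y)$, with $D$ the parabolic cylinder function. Up to a factor,
\[
U=1-\Lambda Y+pY^2-\tfrac16(2p+1)\Lambda Y^3+\dots,\qquad \Lambda=\sqrt{2\pi}\,\lambda_p,\qquad \lambda_p=\frac{\Gamma(p+1/2)}{\sqrt\pi\,\Gamma(p)} .
\]
For $E=0$ and $\theta_c=\frac12+\Delta$, we normalize instead as $U=U_0+Y-\theta_cU_0Y^2-\frac13\Delta Y^3+\dots$, with
\begin{equation}\label{U0}
U_0=-\frac1{\sqrt{2\pi}\,\lambda_{-\theta_c}}=-\sqrt{2\pi}\,\Delta\,[1-(2-2\ln2)\Delta+\dots].
\end{equation}
Let $\phi$ be the sum of all the other components at $Y=0$, so that its Gaussian average $\langle\phi\rangle$ vanishes. With $\hat p=\hat E-\theta_c$ and $\hat\Lambda=\sqrt{2\pi}\lambda_{\hat p}$, the absorbing condition reads, to order $F^4$,
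\[
U_0+F-\theta_cU_0F^2+\phi-F\hat\Lambda\phi+F^2\hat p\,\phi-\tfrac16F^3(2\hat p+1)\hat\Lambda\phi=0 .
\]
Order by order, $\phi_1=-F$, $\phi_2=\langle F\hat\Lambda F\rangle-F\hat\Lambda F$ and $\phi_3=F\hat\Lambda\phi_2+F^2\hat pF$. The average of the condition is
\[
U_0\big(1-\tfrac12\langle F^2\rangle\big)=-\langle F\hat\Lambda F\rangle+\langle F\hat\Lambda\phi_3\rangle-\langle F^2\hat p\,\phi_2\rangle-\tfrac16\langle F^3(2\hat p+1)\hat\Lambda F\rangle .
\]
The first term on the right is $-\sqrt{2\pi}\sum_k\varepsilon_k\lambda_{k-\Delta}$. By Wick's theorem the other three, with their signs, are $\sqrt{2\pi}\sum_{k,l}\varepsilon_k\varepsilon_l$ times
\[
-\pi(\lambda_k+\lambda_l)^2\lambda_{k+l+1/2}+\lambda_k(k+2l),\qquad \lambda_k(2k+2l+1),\qquad -\lambda_k(k+\tfrac12).
\]
We now use (\ref{U0}), return to the $c_k$, and restore $\mu$ by rescaling $T$. Let $g_k=\lambda_k/k=4^{-k}\binom{2k}k$, so that $\pi\lambda_{k+1/2}=1/g_k$. For $\mu=\frac12+\Od(c)$ we find
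\begin{align}
\Delta&=2\mu\sum_kc_k\lambda_{k/2\mu}+\sum_{k,l}c_kc_lK_{kl}+\Od(c^3),\label{second}\\
K_{kl}&=\frac{(\lambda_k+\lambda_l)^2}{g_{k+l}}-\lambda_k\big[2k+4l-1-(2-2\ln2)\lambda_l+\lambda'_l\big],\nonumber
\end{align}
where $\lambda'_l=d\lambda_l/dl$. The linear term is the result of Refs.~\cite{MS,OCB}.

Up to an antisymmetric part, $K$ is the sum of
\begin{gather*}
K^{(1)}=2k\lambda_k\Big(\frac{g_k}{g_{k+l}}-1\Big),\qquad
K^{(2)}=2\lambda_k\lambda_l\Big(\frac1{g_{k+l}}-\frac1{g_k}-\frac1{g_l}\Big),\\
K^{(3)}=\lambda_k\big[1+(2-2\ln2)\lambda_l-\lambda'_l\big].
\end{gather*}
Each of these is $\Od(\min(k,l)\sqrt{\max(k,l)})$. The double sum therefore converges absolutely for $c_k\sim k^{-2}$, and the number of terms can be sent to infinity.

\subsection{Contribution of the one-loop memory.}

In this subsection, sums run over even integers $\ge2$ unless stated otherwise. We set $d_k=g_k/(k+1)$, $\gamma_k=\lambda'_k/\lambda_k=O_k-H_{k-1}-2\ln2$ and $L=\ln(1+\sqrt2)$. With $s=\sqrt{1-x}$, one has the generating functions
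\[
\sum_{\mathrm{all}\ k\ge1}g_kx^k\Big\{1,\ \frac1k,\ O_k,\ H_k\Big\}=\Big\{\frac1s-1,\ 2\ln\frac2{1+s},\ -\frac2s\ln s,\ \frac2s\ln\frac{1+s}{2s}\Big\}.
\]
Averaging them over $x\in[-1,1]$, or over $x=\pm1$, gives
\begin{gather*}
\sum d_k=\sqrt2-1,\qquad\sum d_kO_k=\sqrt2\,(2-\ln2),\\
\sum d_kH_{k-1}=\sqrt2-1-(2+3\sqrt2)\ln2+(3+2\sqrt2)L,\\
\sum d_k\gamma_k=1+\sqrt2+4\ln2-(3+2\sqrt2)L,\\
\omega\equiv\sum d_k(1-k\gamma_k)=1+2\sqrt2-\big(2+\tfrac32\sqrt2\big)L=0.196004 .
\end{gather*}

We need the three sums $S_i=\sum_{k,l}K^{(i)}_{kl}/[k(k+1)l(l+1)]$. For the first two we use
\[
\frac1{g_k}=1+\frac12\int_0^1\frac{(1-x^k)\,dx}{(1-x)^{3/2}} .
\]
In $S_1$ the sum over $l$ produces $\sum_l\frac{1-x^l}{l(l+1)}=\frac1{2x}[(1+x)\ln\frac{1+x}2-(1-x)\ln\frac{1-x}2]$. Expanding the first term of the bracket in powers of $1-x$,
\[
\sum_l\frac{g_k/g_{k+l}-1}{l(l+1)}=\frac{\ln2-1+O_k+r_k}{4k},\qquad r_k=\sum_{\mathrm{all}\ i\ge1}\frac{(1/2)_i}{2^i\,i(i+1)\,(k+1/2)_i},
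\]
where $(\cdot)_i$ is the Pochhammer symbol. Hence $S_1=\frac12(1+\sqrt2-\ln2+r)$, with $r=\sum d_kr_k=0.010133$. Of this, $i=1$ gives $(\pi+2L-2\sqrt2-2)/8=0.009489$ and $i\ge2$ gives $0.000644$.

In $S_2$ the integrand factorizes. With $W=1+\sum d_kx^k=(\sqrt{1+x}-\sqrt{1-x})/x$, the substitution $x=2u/(1+u^2)$ and an integration by parts give
\begin{align*}
S_2&=-2(\sqrt2-1)^2-\int_0^1\frac{(\sqrt2-W)^2}{(1-x)^{3/2}}\,dx=-4\int_0^1\frac{u\,(\sqrt2-\sqrt{1+u^2})}{1-u}\,du\\
&=4-2\sqrt2+8\sqrt2\ln2-(6+4\sqrt2)L .
\end{align*}
Finally $S_3=(\sqrt2-1)[(2\sqrt2-1)(1-\ln2)-\sum d_k\gamma_k]$.

Inserting (\ref{ck}) into (\ref{second}), the first term of (\ref{C}) contributes
\begin{equation}\label{DA}
\Delta^{(0)}=-(\sqrt2-1)\,a+Q\,a^2+\omega\,a(a+2\vartheta),
\end{equation}
where the last term comes from $2\mu\ne1$, and
\begin{align*}
Q&=S_1+S_2+S_3+\sum d_k(H_{k-1}-1+\ln2)\\
&=\tfrac12(17-9\sqrt2+r)+(5\sqrt2-\tfrac92)\ln2-(2+\sqrt2)L=0.914036 .
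\end{align*}

Formula (\ref{second}) can be tested on fractional Brownian motion with Hurst index $(1+a)/2$, whose persistence exponent is exactly $(1-a)/2$ \cite{Krug,Molchan}. Its correlator is (\ref{AT}) with $\mu=(1-a)/2$, a coefficient $1/2$ at $k=a$, and $c_k=\frac12(-1)^k\binom{1+a}{k+1}$ for all integers $k\ge1$. The same sums, now taken over all integers, are $S_1=4$, $S_2=-6$ and $S_3=2\ln2$. The linear term of (\ref{second}) is $(3-4\ln2)a^2$. The quadratic term is
\[
\tfrac14\big[2\ln2+(12\ln2-10)+S_1+S_2+S_3\big]a^2=(4\ln2-3)a^2,
\]
where the first two entries involve $k=a$ twice and once. Thus $\Delta=0$ at order $a^2$, as it must be.

\subsection{Contribution of the two-loop memory.}

By the first order formula of Ref.~\cite{OCB}, integrated by parts, adding $2t_wf(x)$ to the free correlator $2t_w$ shifts $\theta_c$ by $\pi^{-1}\int_0^1f'(x)\sqrt{x/(1-x)}\,dx$.

For $f_1$ we set $u=2x/(1+x)$. Then $x^2f_1'=-a\vartheta[\ln(1-u)+\Li(u)]$, and
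\begin{equation}\label{DB}
\Delta^{(1)}=\sqrt2\,a\vartheta\sum_{i\ge1}g_{i-1}\Big(\frac1i-\frac1{i^2}\Big)=\sqrt2\,(4\ln2-2)\,a\vartheta .
\end{equation}

For $f_2$ we use $(x^2f_2')'=-n/2$ and integrate by parts again. The constant $n(0)$ only replaces $\vartheta$ by $\theta$ in $\mu$. What remains is
\begin{equation}\label{DC}
\Delta^{(2)}=w^2J_1+wv\,J_2,\qquad J_i=\tfrac12n_i(0)-{\cal E}[(1-x)n_i],\qquad {\cal E}[f]=\frac1\pi\int_0^1\frac{f(x)\,dx}{\sqrt{x(1-x)}}.
\end{equation}
Both averages follow from three elementary integrals. For $f=\ln[\alpha^2(1-x)+\beta^2x]$,
\[
{\cal E}[f]=2\ln\frac{\alpha+\beta}2,\qquad{\cal E}[(2x-1)f]=\frac{\beta-\alpha}{\beta+\alpha},\qquad{\cal E}\Big[\frac f{1+x}\Big]=\sqrt2\,\ln\frac{\sqrt2\,\alpha+\beta}{\sqrt2+1}.
\]

The averages of $(1-x)j(x)$, $(1-x)j(-x)$ and $(1-x)l(x)$ are $0.173642$, $0.081722$ and $-0.010949$, so that $J_1=-0.102535$. In the pure model, where $v=0$ and $w=\epsilon/6$, our formulas give
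\[
\Delta=[2(\sqrt2-1)\ln\tfrac43+J_1]\,w^2=0.271578\,\epsilon^2/72 .
\]
This agrees with Ref.~\cite{OCB} to all the digits shown.

For $J_2$ we again work at fixed $\xi=2y(1-y)$ in (\ref{chi}). With $\alpha=\sqrt{1+\xi}$ and $\beta=\sqrt{2+\xi}$,
\begin{align}
J_2&=-\chi(\tfrac12)+\int_0^1dy\Big[-\frac2{1+\sqrt\xi}+(1-2\sqrt2)\ln\xi+2\,\mathrm{arsinh}\sqrt\xi+V(\xi)\Big],\label{J2}\\
V&=2\sqrt2\,\ln\frac{(\sqrt2+\beta)(\sqrt2\,\alpha+\beta)}{1+\sqrt2}-2\ln[(\alpha+\beta)(1+\beta)] .\nonumber
\end{align}
The first two terms integrate to $-\pi(\sqrt2-1)$ and $(2\sqrt2-1)(2-\ln2)$. The third gives $\frac{\pi}{2\sqrt2}\sum_{i\ge0}(-\frac12)^ig_i^2/(i+1)=1.051707$. The function $V$ is smooth, and the six-point Gauss rule integrates it with an error of order $(\sqrt2+\sqrt3)^{-12}\simeq10^{-6}$. Its three distinct values at the nodes are $0.029758$, $-0.031424$ and $-0.110488$, which give $-0.016342$. Hence $J_2=0.53567$.

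Adding (\ref{DA}), (\ref{DB}) and (\ref{DC}) at the fixed point (\ref{afp}), we obtain our main result:
\begin{align}
\Delta&=(\sqrt2-1)\,v+\Delta_2v^2+\Od(v^3),\label{Dexact}\\
\Delta_2&=(\sqrt2-1)(8\ln\tfrac43-2)+Q-\omega-\sqrt2\,(4\ln2-2)+4J_1+2J_2=1.4115 .\nonumber
\end{align}
The Markov value is $\mu=\frac12(1-a)-\theta=\frac12-\frac12v-3.2187\,v^2$. Inserting (\ref{fp}) yields (\ref{res1}) and (\ref{res2}).

\subsection{Estimates in $d=3$.}

At $\epsilon=1$, Eq.~(\ref{res2}) gives $\Delta=0.027$ and its $[1/1]$ Pad\'e approximant in $\sqrt\epsilon$ gives $0.043$, against $0.070$ at one loop. The simulations of Refs.~\cite{SP,PSepl} found $\theta_c=0.35(1)$ and $\theta'=0.10(2)$. With $z=2.62(7)$, this led to $\Delta=0.08(4)$. With the later estimate $z=2.35(2)$ \cite{HPV}, the same data would give $\Delta\simeq0.03$. For the FDR, Eq.~(\ref{res3}) gives $X^\infty\simeq0.43$, which is indistinguishable from the two-loop value of the pure model \cite{CGpure}.

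These numbers are only indicative. The $\sqrt\epsilon$ series behave poorly at $\epsilon=1$ \cite{FHY}, as one sees from (\ref{fp}). Indeed the direct sum of (\ref{res1}), $\theta_c\simeq0.45$, is still well above the measured value.

\section{Conclusion}

We have obtained the two-time functions of the magnetization of the critical RIM at two loops, and from them the terms of order $\epsilon$ in $\theta_c$ and $X^\infty$. The new term reduces the non-Markovian part of $\theta_c$ and is very small in $1/X^\infty$. The same formulas reproduce five independent results: $z$ and $\theta'$ in the RIM, $X^\infty$ and $\theta_c$ in the pure model, and the persistence exponent of fractional Brownian motion.

For $\vartheta=0$, the first term of (\ref{C}) is also the correlator of an initially flat linear interface with growth exponent $\beta=(1+a)/2$. Equation (\ref{DA}) thus carries the expansion of its persistence exponent \cite{Krug} one order further:
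\[
\theta_0=\tfrac12+(2\sqrt2-1)(\tfrac12-\beta)+4.440\,(\tfrac12-\beta)^2+\dots
\]
For the RIM itself, precise values in $d=3$ will probably require a resummation at fixed dimension.

\end{document}
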